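\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\Bbbk}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
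\newcommand{\Alp}{\cA_{\oplus}}
\newcommand{\Aup}{\cA^{\oplus}}
\newcommand{\Bup}{\cB^{\oplus}}
\newcommand{\Mack}{\mathsf{Mack}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Conj}{\mathsf{Conj}}
\newcommand{\To}{\Rightarrow}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\xto}{\xrightarrow}
\newcommand{\xlto}{\xleftarrow}

\begin{document}

\title{Mackeyfication via equivariant biproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Balmer and Mutlu on the approximation of equivariant categories by Mackey 2-functors. The idea is to treat induction as a biproduct indexed by a finite $G$-set. The universal property of mackeyfication then becomes a computation with matrices. The same point of view explains why their second construction is always Mackey, and it computes the mark transformation.
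\end{abstract}

\maketitle

\tableofcontents

\begin{center}
\textsc{Preamble}
\end{center}

Boltje's theory of canonical induction~\cite{Boltje98} rests on two ways of producing a Mackey functor from less structured data, written $(-)_+$ and~$(-)^+$. Balmer and Mutlu~\cite{BM26} have lifted both from abelian groups to additive categories, where Mackey functors become the Mackey 2-functors of Balmer and Dell'Ambrogio~\cite{BD20}.

This note reproves their results. The reader needs only adjoint functors, finite groupoids and the definition of a pseudo-natural transformation. No statement of~\cite{BM26} is used in the proofs.

\section{Introduction}
\label{sec:intro}

Let $\GG$ be any of the 2-categories of finite groupoids considered in~\cite{BM26}; see Convention~\ref{Conv:GG}. A family of additive categories~$\cA(G)$, for $G\in\GG$, may come with conjugations only, or with all restrictions, or with restrictions and two-sided inductions. This gives three 2-categories, related by forgetful 2-functors
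\[
\Mack\longrightarrow\Res\longrightarrow\Conj .
\]
The main theorem of~\cite{BM26}, their Theorem~1.1, provides a left biadjoint to the first one.

\begin{Thm}[Theorems~\ref{Thm:Alp-Mackey} and~\ref{Thm:Alp-UP}]
\label{Thm:A}
For every restriction 2-functor~$\cA$ there are a Mackey 2-functor~$\Alp$ and a morphism $\eta\colon\cA\to\Alp$ in~$\Res$ such that, for every Mackey 2-functor~$\cM$, composition with~$\eta$ is an equivalence of categories
\[
\Mack(\Alp,\cM)\isoto\Res(\cA,\cM).
\]
\end{Thm}

Its companions are \cite[Theorems~1.2, 1.3 and~1.5]{BM26}.

\begin{Thm}[Theorems~\ref{Thm:Bup-UP} and~\ref{Thm:Bup-Mackey}]
\label{Thm:B}
For every conjugation 2-functor~$\cB$ there are a restriction 2-functor~$\Bup$ and a morphism $\eps\colon\Bup\to\cB$ in~$\Conj$ such that, for every restriction 2-functor~$\cA$, composition with~$\eps$ is an equivalence of categories
\[
\Res(\cA,\Bup)\isoto\Conj(\cA,\cB).
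\]
Moreover $\Bup$ is Mackey, and $\cB\mapsto\Bup$ is a 2-functor $\Conj\to\Mack$.
\end{Thm}

\begin{Thm}[Theorem~\ref{Thm:mark}]
\label{Thm:C}
For every restriction 2-functor~$\cA$ there is a canonical morphism $\mu\colon\Alp\to\Aup$ in~$\Mack$ with $\eps\mu\eta=\id_{\cA}$.
\end{Thm}

Our $\Alp$ and~$\Bup$ are explicit, and they agree with the constructions of~\cite{BM26}; see Remarks~\ref{Rem:compare-lp} and~\ref{Rem:compare-up}.

The proof imitates the passage from a ring to its category of matrices. There, a finite direct sum is described by the equations $r_je_i=\delta_{ij}$ and $\sum_i e_ir_i=\id$, and every matrix is a sum of terms $e_jf r_i$. We show in Proposition~\ref{Prop:criterion} that a restriction 2-functor is Mackey exactly when it has biproducts of this kind indexed by finite $G$-sets. Sums over the index set become traces. Every object of~$\Alp$ is such a biproduct of an object of~$\cA$, and every morphism is a sum of terms
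\[
\tr_P\big(e\circ\eta(f)\circ r\big).
\]
This formula dictates how to extend a morphism $\cA\to\cM$, and the relation $re=\delta$ shows in one line that the extension is a functor. The coherence conditions follow from the uniqueness of biproducts.

In~\cite{BM26}, each of $\Alp$ and~$\Bup$ is shown to be Mackey by constructing induction functors, four units and counits, their triangle identities and two base-change mates. The biadjunctions are then obtained from further units and counits. For~$\Alp$ this is supported by 2-categories of spans, a calculus of traces along local equivalences, and the Rectification Theorem of~\cite{BD20}. Here it suffices to exhibit one biproduct in each construction. The only part of rectification that we need takes a paragraph and is included.

Let us say where the ingredients come from. The theorems are due to Balmer and Mutlu, as are the two constructions up to our change of model, and our formula for the extension is a rewriting of their counit. The use of spans of $G$-sets goes back to Lindner~\cite{Lindner76}, and the equational view of biproducts is classical~\cite[VIII.2]{MacLane98}. Indexed biproducts and their traces are the simplest case of the norms and integrals of Hopkins and Lurie~\cite[\S4]{HL13}. The invertibility of the norm in a Mackey 2-functor, proved by induction on the group order, is from~\cite[Chapter~3]{BD20}, and traces on Hom groups appear in~\cite{BD24}. The closest relative of Theorem~\ref{Thm:A} is the description of free semiadditive $\infty$-categories by spans, due to Harpaz~\cite{Harpaz20} and, in the parametrized case, to Cnossen, Lenz and Linskens~\cite{CLL24,CLL25}. In those results the input carries no addition that has to be preserved, and we do not use them. For extensions of Boltje's constructions at the level of abelian groups, see \cite{BRV19} and~\cite{Mutlu26}.

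Section~\ref{sec:basics} fixes the language and Section~\ref{sec:biproducts} develops biproducts. Theorem~\ref{Thm:A} is proved in Sections~\ref{sec:Alp} and~\ref{sec:Alp-UP}. The remaining sections treat $\Bup$, the mark transformation and the example of~\cite[Theorem~1.6]{BM26}.

\section{Recollections and preparations}
\label{sec:basics}

\subsection{Three kinds of 2-functors}

\begin{Conv}
\label{Conv:GG}
The 2-category~$\GG$ is one of the following: finite groupoids with all functors; finite groupoids with faithful functors; or finite groupoids equipped with a faithful functor to a fixed finite group~$\Gamma$. In the third case, everything that we construct over $G\in\GG$ is regarded as lying over~$\Gamma$ through~$G$. The arguments are the same in all three cases. Connected groupoids are non-empty.
\end{Conv}

\begin{Rec}
A \emph{restriction 2-functor} is a strict 2-functor~$\cA$ from~$\GG^\op$ to additive categories such that $\cA(G_1\sqcup G_2)\to\cA(G_1)\times\cA(G_2)$ is always an equivalence. We call this last property \emph{additivity}. We write $u^*$ and~$\alpha^*$ for the images of a morphism $u\colon K\to G$ and of a 2-cell~$\alpha$. The morphisms of~$\Res$ are the pseudo-natural transformations~$t$, with additive components~$t_G$ and isomorphisms $t_u\colon u^*t_G\To t_Ku^*$. Its 2-cells are the modifications.

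A \emph{local equivalence} is a functor that is fully faithful on each connected component. The 2-category $\Conj$ of \emph{conjugation 2-functors} is defined like~$\Res$, with $\GG$ replaced by its 2-full subcategory~$\GG_\approx$ of local equivalences.
\end{Rec}

\begin{Rec}[\cite{BD20}]
A restriction 2-functor is \emph{Mackey} if, for every faithful $i\colon H\to G$, the following hold. The functor~$i^*$ has a left adjoint~$i_!$ and a right adjoint~$i_*$, and $i_!\cong i_*$. For every \emph{Mackey square} $iv\To uj$, that is, every square equivalent to an isocomma~$(i/u)$, the mates $j_!v^*\To u^*i_!$ and $u^*i_*\To j_*v^*$ are invertible. The 2-category~$\Mack$ has as morphisms those~$t$ whose mates $t_Gi_*\To i_*t_H$ are invertible, and all modifications as 2-cells.
\end{Rec}

\begin{Conv}
\label{Conv:strict}
Replacing~$\cM$ by an equivalent 2-functor, we may assume that finitely many given morphisms $t\colon\cA\to\cM$ are strict, meaning that all~$t_u$ are identities. Indeed, adjoin to~$\cM(G)$ a new copy~$[x]$ of~$t(x)$ for each $x\in\cA(G)$. Put $u^*[x]=[u^*x]$, and transport the action of~$u^*$ on morphisms, and the~$\alpha^*$, along the~$t_u$. The axioms for~$t$ say that the result is a strict 2-functor~$\cM'$ and that $x\mapsto[x]$ is a strict morphism. Its composite with the evident equivalence $\cM'\to\cM$ is~$t$. We use this in Sections~\ref{sec:biproducts} and~\ref{sec:Alp-UP}.
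\end{Conv}

\subsection{Sets with a groupoid action}

\begin{Rec}
\label{Rec:sets}
A \emph{$G$-set} is a functor~$X$ from~$G$ to finite sets. We also write~$X$ for its transporter groupoid. This has objects $(a,\xi)$ with $\xi\in X(a)$, and a morphism $(a,\xi)\to(a',g\xi)$ for each $g\colon a\to a'$. The projection $\pi_X\colon X\to G$ is faithful, so $X\in\GG$. The following facts are elementary; compare \cite[Appendix~B]{BD20}.
\begin{enumerate}[(S1)]
\item
Maps of $G$-sets are the functors that commute with the projections. Disjoint unions and fibre products of $G$-sets are those of groupoids, and a $G$-subset is a union of connected components. We identify the one-point $G$-set with~$G$. We identify $X$-sets with $G$-sets over~$X$, the two transporter groupoids being canonically isomorphic. The symbol $X\times Y$ always denotes the product of $G$-sets.
\item
For $u\colon K\to G$ put $u^*X=X\circ u$, and define $u_X\colon u^*X\to X$ by $(b,\xi)\mapsto(ub,\xi)$. This is natural in~$X$ and strictly functorial in~$u$. The square $\pi_Xu_X=u\,\pi_{u^*X}$ is both a strict pullback and a Mackey square. For $u=\pi_Y$ we have $u^*X=Y\times X$. Every faithful $i\colon H\to G$ is an equivalence $H\to X$ followed by~$\pi_X$, where $X(a)=\pi_0(i/a)$. Hence every Mackey square with $i$ faithful is equivalent to one of these strict pullbacks.
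\item
Given $l\colon H\to X$, every 2-cell out of~$\pi_Xl$ lifts uniquely to a 2-cell out of~$l$. In particular a 2-cell $\alpha\colon u\To v$ gives an isomorphism of $K$-sets $X\alpha\colon u^*X\to v^*X$ and a 2-cell $\alpha_X\colon u_X\To v_X\circ X\alpha$ lying over~$\alpha$. By uniqueness, these are natural in~$X$ and compatible with both compositions of 2-cells.
\end{enumerate}
\end{Rec}

\begin{Not}
We write $x|_P$ and $f|_P$ for restriction along a map $P\to X$ or $P\to G$ that is clear from the context. In the label of a span~$P$, or under the symbol~$\tr_P$, all terms are tacitly restricted to~$P$.
\end{Not}

\section{Biproducts and traces}
\label{sec:biproducts}

In this section $\cM$ is a restriction 2-functor and $X$ is a $G$-set.

\subsection{Biproducts indexed by a $G$-set}

\begin{Def}
Let $x\in\cM(X)$ and $c\in\cM(G)$, and consider morphisms $e\colon x\to c|_X$ and $r\colon c|_X\to x$.
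\begin{enumerate}[(a)]
\item
The morphism~$e$ is \emph{universal} if every $g\colon x\to d|_X$, with $d\in\cM(G)$, equals $g^\flat|_X\circ e$ for a unique $g^\flat\colon c\to d$. It is an \emph{$X$-coproduct} if $u_X^*e$ is universal for every $u\colon K\to G$.
\item
The morphism~$r$ is \emph{couniversal} if every $h\colon d|_X\to x$ equals $r\circ h^\sharp|_X$ for a unique $h^\sharp\colon d\to c$. It is an \emph{$X$-product} if $u_X^*r$ is couniversal for every~$u$.
\item
The pair $(e,r)$ is \emph{orthonormal} if the morphism
\[
\pr_2^*r\circ\pr_1^*e\colon\ \pr_1^*x\longrightarrow\pr_2^*x\qquad\text{in }\cM(X\times X)
\]
is the identity on the diagonal and zero on its complement. By additivity, exactly one morphism $\pr_1^*x\to\pr_2^*x$ has this description.
\end{enumerate}
If $e$ is a coproduct, $r$ is a product and $(e,r)$ is orthonormal, we call $(c,e,r)$ an \emph{$X$-biproduct} of~$x$. All three properties are stable under restriction along any~$u$.
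\end{Def}

\begin{Lem}
\label{Lem:biproducts}
Biproducts have the following properties.
\begin{enumerate}[\rm(a)]
\item
For every coproduct~$e$ there is exactly one~$r$ with $(e,r)$ orthonormal, called its \emph{partner}. Dually, every product has exactly one partner.
\item
Let $(c,e,r)$ and $(c',e',r')$ be $X$-biproducts of $x$ and~$x'$, and let $f\colon x\to x'$. Then $(e'f)^\flat=(fr)^\sharp$. We denote this morphism by $\Sigma f\colon c\to c'$. In particular, two biproducts of~$x$ are related by a unique isomorphism compatible with the~$e$'s, and it is also compatible with the~$r$'s.
\item
Let $X=X_1\sqcup X_2$, and let $(c_k,e_k,r_k)$ be given for~$x|_{X_k}$. Put $c=c_1\oplus c_2$, and define $e$ and~$r$ on~$X_k$ by composing $e_k$ and~$r_k$ with the inclusion and the projection of~$c_k$. Each of the three properties passes from the $(e_k,r_k)$ to~$(e,r)$.
\item
Let $P\to Y$ be a $G$-map. Let $(y,e',r')$ be a biproduct of $z\in\cM(P)$ for the $Y$-set~$P$, and let $(c,e,r)$ be a $Y$-biproduct of~$y$. Then $(c,\ e|_P\circ e',\ r'\circ r|_P)$ is a biproduct of~$z$ for the $G$-set~$P$.
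\end{enumerate}
\end{Lem}

\begin{proof}
(a) Take $u=\pi_X$. The universality of $u_X^*e$ says that $r\mapsto\pr_2^*r\circ\pr_1^*e$ is a bijection from $\Hom(c|_X,x)$ to $\Hom(\pr_1^*x,\pr_2^*x)$.

(b) Since $e$ is universal and $\pr_2^*r'$ is couniversal, a morphism $\phi\colon c\to c'$ is determined by its matrix $\pr_2^*r'\circ\phi|_{X\times X}\circ\pr_1^*e$. For both $(e'f)^\flat$ and $(fr)^\sharp$, this matrix is $f$ on the diagonal and zero elsewhere.

(c) The universal properties follow from additivity. The composite $\pr_2^*r\circ\pr_1^*e$ vanishes on $X_k\times X_l$ for $k\neq l$, and equals $\pr_2^*r_k\circ\pr_1^*e_k$ on $X_k\times X_k$.

(d) Universal arrows compose, before and after restriction, and so do couniversal ones. On $P\times P$, the morphism $\pr_2^*r\circ\pr_1^*e$ is the identity on $P\times_YP$ and zero elsewhere. On $P\times_YP$, what remains to be checked is the orthonormality of~$(e',r')$.
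\end{proof}

\begin{Prop}
\label{Prop:criterion}
A restriction 2-functor~$\cM$ is Mackey if and only if every $x\in\cM(X)$ has an $X$-biproduct, for all $G$ and all $G$-sets~$X$. A morphism in~$\Res$ between Mackey 2-functors lies in~$\Mack$ if and only if it preserves biproducts, if and only if it preserves universal arrows.
\end{Prop}

\begin{proof}
By~(S2), it suffices to test the Mackey axioms on the projections $\pi=\pi_X$ and their strict pullbacks. The adjoint~$\pi_!$ exists if and only if every~$x$ has a universal arrow~$e$. The left mate at~$x$ is the morphism adjoint to~$u_X^*e$, so it is invertible if and only if $u_X^*e$ is universal. The dual holds for~$\pi_*$. Thus $\cM$ is Mackey if and only if all coproducts and products exist and $\pi_!\cong\pi_*$. In that case every universal arrow is a coproduct, and every couniversal arrow is a product.

If biproducts exist, then Lemma~\ref{Lem:biproducts}\,(b) shows that one functor~$\Sigma$ serves as both $\pi_!$ and~$\pi_*$. So $\cM$ is Mackey.

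Conversely, let $\cM$ be Mackey. Let $e\colon x\to c|_X$ be a coproduct with partner~$r$. Choose a product $c_0|_X\to x$ and put $\theta=r^\sharp\colon c\to c_0$. We show that $\theta$ is invertible, so that $r$ is a product, by induction on the largest order of an automorphism group in~$G$. The formation of~$\theta$ commutes with restriction, and by Lemma~\ref{Lem:biproducts}\,(c) it turns disjoint unions in~$X$ into direct sums. So we may assume that $G$ and~$X$ are connected. If $X$ is the one-point $G$-set, then $e$ and~$r$ are inverse isomorphisms and we are done. Otherwise the automorphism groups of~$X$ are smaller than those of~$G$. The morphism~$\theta|_X$ is the~$\theta$ of the $X$-set $X\times X$, hence is invertible by induction. By adjunction, $\Hom(\pi_!z,\theta)$ is bijective for all $z\in\cM(X)$. But $c$ and $c_0\cong\pi_*x$ are both isomorphic to~$\pi_!x$. So $\Hom(c,\theta)$ and $\Hom(c_0,\theta)$ are bijective, and $\theta$ is invertible.

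By uniqueness of products and of partners, it follows that in an orthonormal pair of a Mackey 2-functor, $e$ is a coproduct if and only if $r$ is a product. Now any morphism~$s$ in~$\Res$ preserves orthonormal pairs. Hence $s$ preserves coproducts if and only if it preserves products. The latter says exactly that the mates $s\,\pi_*\To\pi_*s$ are invertible.
\end{proof}

Orthonormality gives $re=\id_x$. So the adjunctions defined by biproducts are `special Frobenius', as in the formulation of~\cite{BM26}.

\subsection{Traces}

\begin{Cons}
\label{Cons:trace}
Let $\cM$ be Mackey, let $a,b\in\cM(G)$ and let $f\colon a|_X\to b|_X$. Choose a factorization $f=gh$ through some $x\in\cM(X)$, and a biproduct~$c$ of~$x$. The \emph{trace} of~$f$ is
\[
\tr_X(f)\colon\quad a\xto{\ h^\sharp\ }c\xto{\ g^\flat\ }b.
\]
It is independent of the choices. Indeed, fix a biproduct of~$a|_X$. The two descriptions of~$\Sigma h$ give $h^\sharp=\Sigma h\circ\id^\sharp$ and $g^\flat\circ\Sigma h=f^\flat$. Hence $g^\flat h^\sharp=f^\flat\circ\id^\sharp$.
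\end{Cons}

\begin{Lem}
\label{Lem:trace}
Traces satisfy the following rules.
\begin{enumerate}[\rm(T1)]
\item
The map $\tr_X$ is additive, and $\tr_X(\psi f\phi)=\psi\tr_X(f)\,\phi$ for $\phi,\psi$ in~$\cM(G)$.
\item
For a biproduct $(c,e,r)$ we have $\tr_X(gr)=g^\flat$. In particular $\tr_X(er)=\id_c$.
\item
Traces commute with restrictions and with morphisms of Mackey 2-functors.
\item
If $G$-maps $X_k\to X$ induce an isomorphism $\coprod_kX_k\cong X$, then $\tr_X(f)=\sum_k\tr_{X_k}(f)$.
\item
We have $\tr_Y(g)\circ\tr_X(f)=\tr_{X\times Y}(gf)$.
\end{enumerate}
\end{Lem}

\begin{proof}
For~(T1), use that $(-)^\flat$ is additive, $(\psi g)^\flat=\psi g^\flat$ and $(h\phi)^\sharp=h^\sharp\phi$. For~(T2), use $r^\sharp=\id=e^\flat$. Rule~(T3) holds because these functors preserve biproducts, and (T4) follows from Lemma~\ref{Lem:biproducts}\,(c).

For~(T5), write $\tr_{P/Y}$ for the trace of a $Y$-set~$P$. We claim that $\tr_Y\circ\tr_{P/Y}=\tr_P$. Given $k\colon a|_P\to b|_P$, apply Lemma~\ref{Lem:biproducts}\,(d) to $z=a|_P$. Then $\tr_{P/Y}(k)=k^\flat\circ\id^\sharp$ factors through~$y$, so its trace along~$Y$ is $(k^\flat)^\flat\circ(\id^\sharp)^\sharp$. This is $\tr_P(k)$, computed with the composite biproduct. Now take $P=X\times Y$. By (T1) and~(T3),
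\[
\tr_Y(g)\circ\tr_X(f)=\tr_Y\big(g\circ\tr_{P/Y}(f)\big)=\tr_Y\big(\tr_{P/Y}(gf)\big)=\tr_P(gf).\qedhere
\]
\end{proof}

\section{Construction of $\Alp$}
\label{sec:Alp}

Fix a restriction 2-functor~$\cA$.

\begin{Cons}
\label{Cons:Alp}
The objects of~$\Alp(G)$ are the pairs $(X,x)$, where $X$ is a $G$-set and $x\in\cA(X)$. The abelian group of morphisms $(X,x)\to(Y,y)$ is generated by the labelled spans of $G$-sets
\[
[P,f]=[X\xlto{p}P\xto{q}Y;f],\qquad f\colon x|_P\to y|_P\ \text{ in }\cA(P),
\]
subject to two relations:
\begin{enumerate}[(R1)]
\item
$[P,f+f']=[P,f]+[P,f']$;
\item
$[P,f]=\sum_k[P_k,f|_{P_k}]$ whenever finitely many $G$-maps $P_k\to P$ induce an isomorphism $\coprod_kP_k\cong P$.
\end{enumerate}
The case of a single~$P_k$ identifies isomorphic spans. Decomposing spans into components, we find
\begin{equation}
\label{eq:Hom}
\Hom\big((X,x),(Y,y)\big)=\bigoplus_P\Hom_{\cA(P)}(x|_P,y|_P)_{\Aut(P)}.
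\end{equation}
Here $P$ runs through the isomorphism classes of connected $G$-sets over $X\times Y$, and we take coinvariants under the automorphisms over $X\times Y$. Composition is
\[
[Q,g]\circ[P,f]=[P\times_YQ,\ gf].
\]
It respects (R1) and~(R2), because fibre products distribute over disjoint unions. It is associative with units $[X,\id_x]$, because fibre products are associative and unital. For a $G$-map $q\colon X\to Y$ and $f\colon x\to q^*y$, we abbreviate
\[
\langle q,f\rangle=[X\xlto{\id}X\xto{q}Y;f].
\]

For $u\colon K\to G$ and $\alpha\colon u\To v$, we put
\[
u^*(X,x)=(u^*X,u_X^*x),\qquad u^*[P,f]=[u^*P,u_P^*f],\qquad
\alpha^*_{(X,x)}=\langle X\alpha,(\alpha_X^*)_x\rangle .
\]
Finally $\eta\colon\cA\to\Alp$ is given by $\eta(x)=(G,x)$ and $\eta(f)=\langle\id,f\rangle$.
\end{Cons}

\begin{Prop}
These data form a restriction 2-functor~$\Alp$ and a strict morphism $\eta\colon\cA\to\Alp$.
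\end{Prop}

\begin{proof}
The object $(\varnothing,0)$ is zero. If $X=X_1\sqcup X_2$, then by~(R2) the spans $X_k=X_k\subseteq X$ and their transposes, with identity labels, exhibit $(X,x)$ as the direct sum of the $(X_k,x|_{X_k})$. By additivity of~$\cA$, every pair of objects arises in this way up to isomorphism. So $\Alp(G)$ is additive.

Restriction of $G$-sets preserves disjoint unions and fibre products, so $u^*$ is an additive functor. It is strictly functorial in~$u$ by~(S2). The transformation~$\alpha^*$ is natural: the isomorphism~$P\alpha$ identifies the spans underlying $\alpha^*\circ u^*[P,f]$ and $v^*[P,f]\circ\alpha^*$, and their labels agree by naturality of~$\alpha_P^*$ at~$f$. Compatibility with the compositions of 2-cells follows from~(S3), since $\langle q',f'\rangle\langle q,f\rangle=\langle q'q,\ q^*(f')f\rangle$.

A $(G_1\sqcup G_2)$-set is a pair consisting of a $G_1$-set and a $G_2$-set, and a connected one lies over a single~$G_k$. So additivity of~$\Alp$ follows from that of~$\cA$ and from~\eqref{eq:Hom}. The functors~$\eta$ are additive by~(R1), and they commute with $u^*$ and~$\alpha^*$ by definition.
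\end{proof}

\begin{Thm}
\label{Thm:Alp-Mackey}
The 2-functor~$\Alp$ is Mackey.
\end{Thm}

\begin{proof}
Let $S$ be a $G$-set and let $b=(X,x)\in\Alp(S)$. View the $S$-set~$X$ as a $G$-set with a map $\sigma\colon X\to S$, and let $c\in\Alp(G)$ be the same pair~$(X,x)$. Then $c|_S=(S\times X,\,x|_{S\times X})$. Define
\begin{equation}
\label{eq:e}
e=[X\xlto{\id}X\xto{(\sigma,\id)}S\times X;\id_x]\colon\ b\longrightarrow c|_S,
\end{equation}
and let $r\colon c|_S\to b$ be the transposed span, also labelled by~$\id_x$. We claim that $(c,e,r)$ is an $S$-biproduct of~$b$.

For a generator $\phi=[X\xlto{p}P\xto{q}Y;f]$ of $\Hom(c,d)$, we compute
\begin{equation}
\label{eq:adjunction}
\phi|_S\circ e=[X\xlto{p}P\xto{(\sigma p,\,q)}S\times Y;f].
\end{equation}
A span of $S$-sets from $X$ to $S\times Y$ is the same thing as a span of $G$-sets from $X$ to~$Y$. So \eqref{eq:adjunction} matches the generators and relations of $\Hom(c,d)$ with those of $\Hom(b,d|_S)$, and $e$ is universal. Its restriction~$u_S^*e$ is the morphism~\eqref{eq:e} of the object~$u_S^*b$. Hence $e$ is a coproduct. The transposed argument shows that $r$ is a product.

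The span underlying $\pr_2^*r\circ\pr_1^*e$ is the fibre product of the two injections
\[
X\times S\longrightarrow S\times S\times X\longleftarrow S\times X,
\]
given by $(\xi,\zeta)\mapsto(\sigma\xi,\zeta,\xi)$ and $(\zeta,\xi)\mapsto(\zeta,\sigma\xi,\xi)$, and its label is the identity. Away from the diagonal of $S\times S$ this span is empty. Over the diagonal it is the identity span of~$X$. So $(e,r)$ is orthonormal, and Proposition~\ref{Prop:criterion} applies.
\end{proof}

Taking $S=X$ shows that every object $c=(X,x)$ of~$\Alp(G)$ is an $X$-biproduct of $\eta(x)\in\Alp(X)$. We denote the structure maps by $e_c$ and~$r_c$.

\begin{Lem}
\label{Lem:generation}
For every generator $[P,f]\colon c\to d$, we have $[P,f]=\tr_P\big(e_d\circ\eta(f)\circ r_c\big)$.
\end{Lem}

\begin{proof}
Let $c=(X,x)$ and $d=(Y,y)$. We compute the trace through the $P$-biproduct $(P,x|_P)$ of~$\eta(x|_P)$. Formula~\eqref{eq:adjunction} and its transpose give
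\[
\big(e_d|_P\circ\eta(f)\big)^\flat=[P\xlto{\id}P\xto{q}Y;f]
\qquad\text{and}\qquad
(r_c|_P)^\sharp=[X\xlto{p}P\xto{\id}P;\id].
\]
The composite of these two spans is~$[P,f]$.
\end{proof}

\begin{Rem}
\label{Rem:compare-lp}
In \cite[Construction~5.1]{BM26}, objects and spans are arbitrary groupoids faithful over~$G$, and a labelled span is identified with its trace along any local equivalence of spans. By (S2) and~(S3), these groupoids and the maps between them can be replaced by $G$-sets and $G$-maps. A local equivalence then maps each component isomorphically onto a component, and its trace adds up the labels of the components with the same image. With disjoint union as addition, this relation is equivalent to (R1) and~(R2). So the two constructions agree.
\end{Rem}

\section{The universal property of $\Alp$}
\label{sec:Alp-UP}

\begin{Thm}
\label{Thm:Alp-UP}
For every Mackey 2-functor~$\cM$, the functor $s\mapsto s\eta$ is an equivalence $\Mack(\Alp,\cM)\to\Res(\cA,\cM)$. More precisely, it is fully faithful, and every $t\colon\cA\to\cM$ equals $\hat t\eta$ for some~$\hat t$ in~$\Mack$.
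\end{Thm}

\begin{proof}
By Convention~\ref{Conv:strict}, we may assume that the given morphisms into~$\cM$ are strict.

\smallskip\noindent
\textbf{The extension.}
Let $t\colon\cA\to\cM$. For each $c=(X,x)$ in~$\Alp(G)$, choose an $X$-biproduct $(\hat tc,\hat e_c,\hat r_c)$ of~$t(x)$. When $X=G$, choose $(t(x),\id,\id)$. For $[P,f]\colon c\to d=(Y,y)$, put
\begin{equation}
\label{eq:hat}
\hat t[P,f]=\tr_P\big(\hat e_d\circ t(f)\circ\hat r_c\big).
\end{equation}
This respects (R1) and~(R2) by (T1) and~(T4). It preserves identities by~(T2). For $[Q,g]\colon d\to d'$, rule~(T5) gives
\[
\hat t[Q,g]\circ\hat t[P,f]=\tr_{P\times Q}\big(\hat e_{d'}\,t(g)\,(\hat r_d\,\hat e_d)\,t(f)\,\hat r_c\big).
\]
The middle factor is the restriction of $\pr_2^*\hat r_d\circ\pr_1^*\hat e_d$ along $P\times Q\to Y\times Y$. It is therefore the identity on $P\times_YQ$ and zero elsewhere. By~(T4), the right-hand side is $\hat t[P\times_YQ,gf]$. Thus $\hat t$ is an additive functor. We also record that, by~(T2),
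\begin{equation}
\label{eq:graph}
\big(\hat t\langle q,f\rangle\big)\big|_X\circ\hat e_c=q^*(\hat e_d)\circ t(f).
\end{equation}

\smallskip\noindent
\textbf{Restriction.}
For $u\colon K\to G$, both $u^*\hat tc$ and $\hat tu^*c$ are biproducts of $u_X^*t(x)=t(u_X^*x)$. Let $\hat t_u$ be the isomorphism between them given by Lemma~\ref{Lem:biproducts}\,(b). It is natural in~$c$ by~\eqref{eq:hat}, (T1) and~(T3). By uniqueness, it is compatible with identities and composites in~$u$. We treat it as an identification, so that $\hat e_{u^*c}=u_X^*\hat e_c$.

For a 2-cell $\alpha\colon u\To v$, we must check that $\hat t(\alpha^*_c)=\alpha^*_{\hat tc}$. It suffices to restrict both sides to~$u^*X$ and compose with the universal arrow~$u_X^*\hat e_c$. Both then give
\[
(v_X\circ X\alpha)^*(\hat e_c)\circ(\alpha_X^*)_{t(x)},
\]
the left side by~\eqref{eq:graph} and the right side by naturality of~$\alpha_X^*$ at~$\hat e_c$. So $\hat t$ is a morphism in~$\Res$. Our choice for $X=G$ gives $\hat t\eta=t$.

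\smallskip\noindent
\textbf{Induction.}
Up to isomorphism, every universal arrow in~$\Alp$ is one of the morphisms $e=\langle(\sigma,\id),\id_x\rangle\colon b\to c|_S$ of~\eqref{eq:e}. By~\eqref{eq:graph},
\[
\hat t(e)|_X\circ\hat e_b=(\sigma,\id)^*\,\hat e_{c|_S}=\hat e_c.
\]
Hence, for every $n\in\cM(G)$, composition with $\hat t(e)$ and then with~$\hat e_b$ gives maps
\[
\Hom_{\cM(G)}(\hat tc,n)\longrightarrow\Hom_{\cM(S)}(\hat tb,n|_S)\longrightarrow\Hom_{\cM(X)}(t(x),n|_X)
\]
of which the second and the composite are bijective. So $\hat t(e)$ is universal, and $\hat t$ lies in~$\Mack$ by Proposition~\ref{Prop:criterion}.

\smallskip\noindent
\textbf{Modifications.}
Let $s,s'\colon\Alp\to\cM$ lie in~$\Mack$, and let $m\colon s\eta\To s'\eta$. For $c=(X,x)$, the objects $sc$ and~$s'c$ are $X$-biproducts of $s\eta(x)$ and~$s'\eta(x)$. A modification $\hat m\colon s\To s'$ extending~$m$ must satisfy $\hat m_c|_X\circ s(e_c)=s'(e_c)\circ m_x$. This forces $\hat m_c=\Sigma m_x$.

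Conversely, define $\hat m_c=\Sigma m_x$. This extends~$m$. It commutes with restriction, because $m$ does and $u_X^*e_c=e_{u^*c}$. By Lemma~\ref{Lem:biproducts}\,(b), it also satisfies $s'(r_c)\circ\hat m_c|_X=m_x\circ s(r_c)$. Using Lemma~\ref{Lem:generation}, (T1) and~(T3), we get
\begin{align*}
\hat m_d\circ s[P,f]
&=\tr_P\big(s'(e_d)\circ m_y\circ s\eta(f)\circ s(r_c)\big)\\
&=\tr_P\big(s'(e_d)\circ s'\eta(f)\circ m_x\circ s(r_c)\big)
=s'[P,f]\circ\hat m_c .
\end{align*}
So $\hat m$ is natural, and it is the unique modification extending~$m$.
\end{proof}

This proves Theorem~\ref{Thm:A}. In other words, each~$\eta$ is a biuniversal arrow to the forgetful 2-functor $\Mack\to\Res$, which therefore has $\cA\mapsto\Alp$ as a left biadjoint.

\section{Construction and universal property of $\Bup$}
\label{sec:Bup}

Fix a conjugation 2-functor~$\cB$.

\begin{Cons}
\label{Cons:Bup}
Let $\Bup(G)$ be the category of pseudo-natural transformations $\GG(-,G)\to\cB$ between category-valued 2-functors on~$\GG_\approx^\op$, with modifications as morphisms. An object~$x$ thus consists of functors
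\[
\GG(H,G)\longrightarrow\cB(H),\qquad h\longmapsto x(h),
\]
and of coherent isomorphisms $w^*x(h)\cong x(hw)$ for the local equivalences~$w$. Sums are formed pointwise. The formulas $(u^*x)(h)=x(uh)$ and $\alpha^*_x(h)=x(\alpha h)$ make $\Bup$ a strict 2-functor on~$\GG$. Evaluation $\eps(x)=x(\id_G)$, together with the isomorphisms $w^*x(\id_G)\cong x(w)$, defines a pseudo-natural transformation $\eps\colon\Bup\to\cB$ on~$\GG_\approx$.

By additivity, objects and morphisms of~$\cB(H)$ can be given one component at a time, and a local equivalence restricts to equivalences between components. So we get an equivalent 2-functor if we keep only connected~$H$ and equivalences~$w$. A connected groupoid over $G_1\sqcup G_2$ lies over exactly one~$G_k$. Hence $\Bup$ is a restriction 2-functor.
\end{Cons}

\begin{Rem}
\label{Rem:compare-up}
In \cite[Construction~7.1]{BM26}, an object has one isomorphism for each local equivalence over~$G$. Such a morphism is a local equivalence together with a 2-cell, and separating these two parts gives the description above.
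\end{Rem}

\begin{Thm}
\label{Thm:Bup-UP}
For every restriction 2-functor~$\cA$, the functor $s\mapsto\eps s$ is an equivalence $\Res(\cA,\Bup)\to\Conj(\cA,\cB)$.
\end{Thm}

\begin{proof}
This is the usual Yoneda argument. Given $t\colon\cA\to\cB$ and $a\in\cA(G)$, put $\tilde t(a)(h)=t_H(h^*a)$, with the~$t_w$ as coherence isomorphisms. Then $\tilde t\colon\cA\to\Bup$ is a strict morphism, it depends functorially on~$t$, and $\eps\tilde t=t$.

Conversely, given $s\colon\cA\to\Bup$, evaluate~$s_h$ at~$\id_H$ to obtain isomorphisms
\[
s_G(a)(h)=(h^*s_Ga)(\id_H)\isoto s_H(h^*a)(\id_H)=\widetilde{\eps s}\,(a)(h).
\]
They are natural in~$a$ and~$s$. They are natural in~$h$ by the 2-cell axiom for~$s$. The composition axiom for~$s$, applied to $hw$ and to~$uh$, shows that they are compatible with the coherence isomorphisms and with restriction. So they form a natural isomorphism $s\cong\widetilde{\eps s}$.
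\end{proof}

\begin{Thm}
\label{Thm:Bup-Mackey}
The 2-functor~$\Bup$ is Mackey, and $\cB\mapsto\Bup$ is a 2-functor from $\Conj$ to~$\Mack$.
\end{Thm}

\begin{proof}
We work with connected~$H$. Let $X$ be a $G$-set and $x\in\Bup(X)$. For $h\colon H\to G$, let $X^h$ be the finite set of those $l\colon H\to X$ with $\pi_Xl=h$. It is the set of $H$-fixed points of~$h^*X$. Put
\begin{equation}
\label{eq:Bup-sum}
c(h)=\bigoplus_{l\in X^h}x(l).
\end{equation}
By~(S3), a 2-cell $h\To h'$ induces a bijection $l\mapsto l'$ from $X^h$ to~$X^{h'}$, together with 2-cells $l\To l'$. An equivalence~$w$ induces a bijection $l\mapsto lw$ from $X^h$ to~$X^{hw}$. Applying the structure of~$x$ to each summand makes $c$ an object of~$\Bup(G)$. We have $c|_X(l)=c(\pi_Xl)$. Let $e(l)=\inj_l$ and $r(l)=\pr_l$ be the inclusion and the projection of the summand~$x(l)$.

A family of morphisms $c(h)\to d(h)$ is the same as a family $x(l)\to d(\pi_Xl)$. One is compatible with 2-cells and equivalences if and only if the other is. So $e$ is universal, and dually $r$ is couniversal. The construction commutes with restriction, since $(u^*X)^h=X^{uh}$. A map $H\to X\times X$ is a pair $(l,l')$ in some~$X^h$, and $\pr_{l'}\circ\inj_l$ is the identity if $l=l'$ and zero otherwise. Thus $(c,e,r)$ is a biproduct, and $\Bup$ is Mackey by Proposition~\ref{Prop:criterion}.

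Morphisms and modifications in~$\Conj$ act on $\Bup$ by composition, 2-functorially. Morphisms have additive components, so they preserve the sums~\eqref{eq:Bup-sum}, and hence biproducts.
\end{proof}

\section{The mark transformation}
\label{sec:mark}

Let $\cA$ be a restriction 2-functor. The identity of~$\cA$ corresponds under Theorem~\ref{Thm:Bup-UP} to the morphism $\upsilon\colon\cA\to\Aup$ given by $\upsilon(a)(h)=h^*a$. As $\Aup$ is Mackey, Theorem~\ref{Thm:Alp-UP} extends~$\upsilon$ to the \emph{mark transformation} $\mu=\hat\upsilon\colon\Alp\to\Aup$.

\begin{Thm}
\label{Thm:mark}
The morphism~$\mu$ lies in~$\Mack$ and satisfies $\eps\mu\eta=\id_\cA$. For $h\colon H\to G$ with $H$ connected, we have
\[
\mu(X,x)(h)=\bigoplus_{l\in X^h}l^*x
\qquad\text{and}\qquad
\mu[X\xlto{p}P\xto{q}Y;f](h)=\sum_{k\in P^h}\inj_{qk}\circ k^*f\circ\pr_{pk}.
\]
\end{Thm}

\begin{proof}
We have $\eps\mu\eta=\eps\upsilon=\id_\cA$. The first formula is~\eqref{eq:Bup-sum}. In Construction~\ref{Cons:trace} for~$\Aup$, the morphism $\id^\sharp(h)$ is the diagonal and $g^\flat(h)$ is the row of the~$g(k)$. Hence $\tr_P(g)(h)=\sum_{k\in P^h}g(k)$, and the second formula follows from~\eqref{eq:hat}.
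\end{proof}

\section{Examples}
\label{sec:examples}

We close by recovering \cite[Theorem~1.6]{BM26}. Let $\GG$ consist of finite groupoids and faithful functors, and let $\kk$ be a field. Let $\cA$ be the constant 2-functor: $\cA(G)$ is the category of $\pi_0(G)$-indexed families of finite-dimensional $\kk$-vector spaces. We write $\underline{\kk}$ for the constant family~$\kk$.

\begin{Thm}
Let $G$ be a finite group.
\begin{enumerate}[\rm(a)]
\item
The assignment $X\mapsto(X,\underline{\kk})$ is an equivalence from the $\kk$-linear Burnside category of~$G$ to~$\Alp(G)$.
\item
The category $\Aup(G)$ is equivalent to the product, over the conjugacy classes of subgroups $H\le G$, of the categories of finite-dimensional $\kk[N_G(H)/H]$-modules.
\item
Under these equivalences, $\mu$ sends~$X$ to the family of permutation modules~$\kk(X^H)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) By~\eqref{eq:Hom}, the morphisms $(X,\underline{\kk})\to(Y,\underline{\kk})$ have as a $\kk$-basis the isomorphism classes of transitive spans, and they compose by fibre product. The objects $(X,\underline{\kk})$ are closed under direct sums, and every object is a direct sum of them.

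(b) On connected groupoids, $\cA$ sends all equivalences and all 2-cells to identities. So an object of~$\Aup(G)$ is a contravariant functor to vector spaces, defined on the groupoid of connected $H\to G$ and isomorphism classes of equivalences over~$G$. By (S2) and~(S3), this groupoid is equivalent to that of transitive $G$-sets, and $\Aut(G/H)^\op\cong N_G(H)/H$.

(c) For the projection $h\colon G/H\to G$, the set $X^h$ is $\Hom_G(G/H,X)=X^H$ with its usual action of $N_G(H)/H$. Now apply Theorem~\ref{Thm:mark}.
\end{proof}

\end{document}
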